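\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Path formulas for equivariantly formal actions]
{Path formulas for Thom classes of equivariantly formal torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a torus and $M$ a compact $G$-manifold. When $M$ is Hamiltonian
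and of GKM type, Guillemin and Zara expressed a basis of $H_G^*(M)$ and,
under a further condition on the Morse indices, its structure constants as
sums over paths in a graph. We extend both formulas to every action for
which $H_G^*(M)$ has a basis. No symplectic form, Morse function, GKM
condition or condition on the fixed set is needed. The Morse function is
replaced by an orientation which minimizes a quadratic function of the
indices, and each path acquires a correction from the loops which it avoids.
For orientable GKM manifolds, loops can always be avoided in dimension at
most six, but not in any higher even dimension.
\end{abstract}

\maketitle

\section{Thom classes without a Morse function}\label{sec:1}

Let $G$ be an $n$-dimensional torus, let $\bS=\bS(\fg^*)$, and let $M$ be a
compact $G$-manifold. Cohomology will have real coefficients, and ``degree''
will mean half the topological degree. If $M$ is Hamiltonian and $M^G$ is
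finite, a generic component of the moment map is a perfect Morse function,
and it gives rise to a basis of Thom classes, $\tau_p$, $p\in M^G$, of the
$\bS$-module $H_G(M)$. One would like to know the values, $\tau_p(q)$, of
these classes at the fixed points, and the coefficients in
\begin{equation}\label{eq:c}
\tau_p\tau_q=\sum_r c_{pq}^r\,\tau_r .
\end{equation}
For Hamiltonian GKM manifolds, Guillemin and Zara wrote $\tau_p(q)$ as a sum
over the ascending paths from $p$ to $q$ \cite[Theorem 1.7]{GZ}. Assuming in
addition that the Morse index increases along ascending edges, they wrote
$c_{pq}^r$ as a sum over triples of paths \cite[Theorem 1.8]{GZ}.

These results have been developed in several ways. Guillemin and Kogan
\cite{GK} characterized such classes by local indices, for Hamiltonian
actions with isolated fixed points, and found a $K$-theoretic path formula in
the GKM case; see \cite{PS} for the toric case. Zara \cite{Z} reduced the
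number of paths. Goldin and Tolman \cite{GT}, and Sabatini and Tolman
\cite{ST}, found shorter and often positive formulas for Hamiltonian
manifolds which possess canonical classes, and Knutson \cite{Kn} found a
related formula for projective varieties. Morse theory on abstract acyclic
graphs is treated in \cite{Mc}. In all of this work one argues by induction
on the critical levels of a Morse function.

We will show that the formulas of \cite{GZ} require only that $H_G(M)$ be a
free $\bS$-module, that is, that $M$ be \emph{equivariantly formal}. This
hypothesis cannot be weakened, since without it there is no basis to
describe. It holds whenever $H^{\rm odd}(M)=0$. Thus it covers quasitoric
manifolds, non-projective toric manifolds, and quotients of compact
connected Lie groups by connected subgroups of maximal rank \cite{GHZ}.

We state the result first for \emph{GKM manifolds}. By this we mean that
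$M^G$ is finite and that, for each subtorus $K$ of codimension one, the
components of $M^K$ are points and two-spheres. The fixed points and the
spheres are the vertices and edges of a graph, $\Gamma$, and each edge, $e$,
carries a weight, $\alpha_e$, defined up to sign. Fix $\xi\in\fg$ on which no
weight vanishes, and put
$$\ha_e=\alpha_e/\alpha_e(\xi).$$
Let $\rho_e$ be the ring endomorphism of $\bS$ given on $\fg^*$ by
$\rho_e\alpha=\alpha-\alpha(\xi)\ha_e$.

Now orient the edges of $\Gamma$ \emph{in any way}, writing $i(e)$ and $t(e)$
for the initial and terminal vertices of $e$. The \emph{index}, $\sigma_p$,
of a vertex is the number of edges with $t(e)=p$. Put
$$\nu_p=\prod_{t(e)=p}\ha_e ,\qquad
\iota_e=\frac{\rho_e(\nu_{i(e)})}{\rho_e(\nu_{t(e)}/\ha_e)} .$$
A \emph{path}, $\gamma:p\to q$, is a sequence of distinct edges,
$e_1,\dots,e_m$, with $i(e_1)=p$, $i(e_k)=t(e_{k-1})$ and $t(e_m)=q$. It may
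visit a vertex more than once. Writing $\ha_k$ for $\ha_{e_k}$, let
\begin{equation}\label{eq:E}
J(\gamma)=\iota_{e_1}\prod_{k=2}^m\frac{\iota_{e_k}}{\ha_{k-1}-\ha_k},\qquad
E(\gamma)=\frac{\nu_q J(\gamma)}{\ha_m},\qquad
E^*(\gamma)=-\frac{J(\gamma)}{\nu_p\ha_1}.
\end{equation}
We also admit the empty path $p\to p$, with $E=\nu_p$ and $E^*=1/\nu_p$.

A \emph{loop}, $\lambda$, is a non-empty closed path, taken up to cyclic
permutation. Its weight is $\Lambda(\lambda)=J(\lambda)/(\ha_m-\ha_1)$. Define
\begin{equation}\label{eq:D}
D_\gamma=\sum(-1)^s\Lambda(\lambda_1)\cdots\Lambda(\lambda_s),
\end{equation}
summed over all sets of $s\ge0$ loops which have no edge in common with one
another or with $\gamma$. Let $D$ be the value of $D_\gamma$ for an empty
path. We call the orientation \emph{regular} if $D\neq0$, and \emph{optimal}
if it minimizes $\sum_p\sigma_p^2$ among the regular orientations. An
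orientation without loops has $D=1$, so optimal orientations exist.

\begin{thm}\label{th:gkm}
Let $M$ be an equivariantly formal GKM manifold. Given a regular orientation
of $\Gamma$, put
\begin{equation}\label{eq:tau}
\tau_p(q)=\frac1D\sum_{\gamma:p\to q}D_\gamma\,E(\gamma).
\end{equation}
The following are equivalent.
\begin{enumerate}
\item The orientation is optimal.
\item $\sum_p\sigma_p^2=\sum_kk^2\,b_{2k}(M)$.
\item All the sums \eqref{eq:tau} are polynomials.
\item The $\tau_p$ are the restrictions to $M^G$ of a basis of $H_G(M)$.
\end{enumerate}
When these hold, $\tau_p$ has degree $\sigma_p$ and
\begin{equation}\label{eq:prod}
c_{pq}^r=\frac1{D^3}\sum D_{\gamma_1}D_{\gamma_2}D_{\gamma_3}\,
E(\gamma_1)E(\gamma_2)E^*(\gamma_3),
\end{equation}
summed over all vertices $v$ and all paths $\gamma_1:p\to v$,
$\gamma_2:q\to v$, $\gamma_3:v\to r$.
\end{thm}

Without the GKM condition the graph becomes a hypergraph. Its vertices form a
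basis of $H^*(M^G)$, and its edges are the linear conditions imposed by the
circle actions of the groups $G/K$ on the spaces $M^K$. Our main result is
the following; the full statement is Theorem~\ref{th:main}.

\begin{thm}\label{th:general}
Let $M$ be any equivariantly formal compact $G$-manifold or finite $G$-CW
complex. Its hypergraph has an optimal orientation. For each such
orientation the sums \eqref{eq:tau}, with the weights \eqref{eq:Egen}, define
a basis of $H_G(M)$. The structure constants of this basis are given by
\eqref{eq:prod} if $M^G$ is finite, and by \eqref{eq:prodgen} in general.
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Let $M$ be a Hamiltonian GKM manifold, and orient $\Gamma$ by the
$\xi$-component of the moment map. There are no loops, so $D=D_\gamma=1$, and
condition (2) holds because the Morse function is perfect. In the notation of
\cite{GZ}, put $n_p=\nu_p^+(\xi)$. Then $\nu_p^+=n_p\nu_p$, and the
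intersection number attached there to an edge $e:p\to q$ is
$-(n_p/n_q)\iota_e$. Hence the formula of \cite[Theorem 1.7]{GZ} is $n_p$
times \eqref{eq:tau}. Even in this case, \eqref{eq:prod} dispenses with the
index hypothesis of \cite[Theorem 1.8]{GZ}.

\item One does not have to search through all orientations. The indices of an
optimal one are found by a single Gaussian elimination
(Lemma~\ref{lem:greedy}).

\item Selecting good orientations by minimizing a function of the indices is
an idea of Kalai \cite{Ka}, who applied it to acyclic orientations of simple
polytopes. The quadratic function appears in that setting in \cite{JKK}.

\item We make no claim of integrality or positivity. As in \cite{GZ}, the
individual summands are rational functions.
\end{enumerate}

One might hope that the orientation can always be chosen without loops, so
that the formula of \cite{GZ} holds with no correction. This is true only in
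low dimensions.

\begin{thm}\label{th:loops}
Every closed, connected, orientable, equivariantly formal GKM manifold of
dimension at most six has an optimal orientation without loops. For every
$d\geq4$ there is such a manifold of dimension $2d$ for which all optimal
orientations have loops.
\end{thm}

One might also hope for a formula which, in the Hamiltonian case, always
gives the classes dual to the closures of the unstable manifolds. Our classes
are multiples of the canonical classes of \cite{GT}, and in particular of the
Schubert classes, whenever these exist. In general, however, the closures are
not governed by the graph.

\begin{thm}\label{th:closures}
There are two smooth projective GKM threefolds with the same weighted graph,
and a choice of $\xi$, $p$ and $q$, such that the closures of the unstable
manifolds of $p$ are smooth and their dual classes have different values
at $q$.
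\end{thm}

So when the index is not increasing, the formula of \cite{GZ} has to be read
as a formula for the classes constructed by interpolation in
\cite[Section 3]{GZ}. These are the classes which we generalize.

The paper is organized as follows. Section~\ref{sec:2} describes the
hypergraph. In Section~\ref{sec:3} we define Thom classes by an interpolation
problem and prove that its solution is polynomial exactly when the indices
are optimal; this is the step which replaces Morse theory. In
Section~\ref{sec:4} we solve the interpolation problem by sums over paths and
evaluate $D$. Section~\ref{sec:5} contains examples and the proofs of
Theorems~\ref{th:loops} and~\ref{th:closures}.

\section{$G$-spaces and hypergraphs}\label{sec:2}

Let $M$ be an equivariantly formal finite $G$-CW complex. (Every compact
smooth $G$-manifold is a finite $G$-CW complex.) Choose a homogeneous basis,
$1_p$, $p\in V$, of $H^*(M^G)$, and let $w_p\in\frac12\ZZ$ be the degree of
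$1_p$. If $M^G$ is finite we take $V=M^G$ and let $1_p$ be the characteristic
function of $p$, so that $w_p=0$. Then $H_G(M^G)=\bS^V$, and we write its
elements as $f=\sum_p f(p)1_p$.

We will use the theorem of Chang and Skjelbred \cite{CS} (see also
\cite{GKM}): \emph{the restriction map $H_G(M)\to\bS^V$ is injective, and its
image, $H$, is the intersection of the images of the maps
$H_G(M^K)\to\bS^V$, where $K$ runs over the subtori of codimension one.}

Only the finitely many $K$ with $M^K\ne M^G$ matter. Fix a non-zero
$\xi\in\fg$ lying in none of their Lie algebras, and $x\in\fg^*$ with
$x(\xi)=1$. Let $\fg_\xi^*$ be the annihilator of $\xi$, let
$R=\bS(\fg^*_\xi)$, and let $F$ be the quotient field of $R$. Then
$\bS=R[x]$. The Lie algebra of each of our subtori is the kernel of a unique
form $x-\beta$ with $\beta\in\fg_\xi^*$. Let $B$ be the set of these
$\beta$'s.

Fix $K$ and put $z=x-\beta$, so that $H_{G/K}(pt)=\RR[z]$ and
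$\bS=R\otimes\RR[z]$. By the localization theorem, the image of
$H_{G/K}(M^K)$ in $\RR[z]^V$ is a graded submodule, $N_\beta$, of finite
codimension. Since $K$ acts trivially on $M^K$, the image of $H_G(M^K)$ is
$R\otimes N_\beta$. Choose a homogeneous basis, $\ell_e$, $e\in\cE_\beta$, of
the space of linear functionals on $\RR[z]^V$ which vanish on $N_\beta$.
Extend these functionals $R$-linearly to $\bS^V$, and put $\beta_e=\beta$ and
$\ha_e=x-\beta$. If $\ell_e$ is supported in degree $k_e$, it has the form
\begin{equation}\label{eq:ell}
\begin{gathered}
\ell_e(f)=\sum_p\ell_{e,p}(f(p)),\qquad
\ell_{e,p}(g)=\Res_{x=\beta_e}g\,\omega_{e,p}\,dx,\\
\omega_{e,p}=a_{e,p}\,\ha_e^{-(k_e-w_p+1)},
\end{gathered}
\end{equation}
where $a_{e,p}\in\RR$ vanishes unless $k_e-w_p$ is a non-negative integer.

\begin{dfn}
The hypergraph of $M$ has vertex set $V$ and edge set
$\cE=\bigsqcup_\beta\cE_\beta$. The vertices of an edge, $e$, are the $p$
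with $a_{e,p}\ne0$.
\end{dfn}

Thus $H$ is the kernel of the $R$-linear map
$$\ell=(\ell_e):\bS^V\to R^{\cE}.$$
If $M$ is a GKM manifold, $N_\beta$ is defined by the congruences
$f(p)\equiv f(q)$ mod $z$, one for each sphere in $M^K$, with $p$ and $q$ its
poles. So we can take the hypergraph to be $\Gamma$ and, for any orientation,
\begin{equation}\label{eq:ellgkm}
\ell_e(f)=\rho_ef(t(e))-\rho_ef(i(e)),\qquad
\omega_{e,t(e)}=-\omega_{e,i(e)}=1/\ha_e .
\end{equation}
Note that $\rho_e$ is the substitution $x=\beta_e$, and that distinct edges
at a vertex have distinct $\beta_e$'s.

\begin{lem}\label{lem:crt}
Let $\KK$ be a field and $R\to\KK$ a homomorphism which is injective on $B$.
Then the induced map $\ell:\KK[x]^V\to\KK^{\cE}$ is onto, and its kernel is a
$\KK[x]$-submodule.
\end{lem}

\begin{proof}
For each $\beta$ the map $\KK[x]^V\to\KK^{\cE_\beta}$ is onto. Its kernel,
$\KK\otimes N_\beta$, is a submodule containing $(x-\beta)^N\KK[x]^V$ for
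large $N$. The polynomials $(x-\beta)^N$ are pairwise coprime in $\KK[x]$, so
the Chinese remainder theorem applies.
\end{proof}

\section{Interpolation and optimal indices}\label{sec:3}

An \emph{index function} is a map $\sigma:V\to\ZZ_{\ge0}$. A \emph{monomial}
is an element $x^j1_p$ of $\bS^V$; its degree is $j+w_p$. Let
$$\cB_\sigma=\{x^j1_p\,;\ p\in V,\ 0\le j<\sigma_p\},$$
and let $P_\sigma$ be the $R$-module spanned by $\cB_\sigma$.

\begin{dfn}\label{dfn:opt}
An index function is regular if $\ell:F\otimes_RP_\sigma\to F^{\cE}$ is
bijective. It is optimal if it minimizes $\sum_p(\sigma_p+w_p)^2$ among the
regular index functions.
\end{dfn}

If $\sigma$ is regular, then for each $p$ there is a unique
$\tau_p\in F[x]^V$ with
\begin{equation}\label{eq:char}
\ell(\tau_p)=0,\qquad \tau_p-x^{\sigma_p}1_p\in F\otimes_RP_\sigma .
\end{equation}
Over a field, bases of this shape and the elimination procedure below are
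standard in control theory \cite{Po} and in rational interpolation \cite{BL}.
Our problem is to decide when the coefficients of the $\tau_p$ lie in $R$.

Call a set of monomials a \emph{frame} if $\ell$ maps it bijectively onto a
basis of $F^{\cE}$, and define its \emph{degree} to be the sum of the degrees
of its members. Thus $\sigma$ is regular if and only if $\cB_\sigma$ is a
frame. In that case $\sum\sigma_p=|\cE|$, and so
\begin{equation}\label{eq:deg}
2\deg\cB_\sigma=\sum_p(\sigma_p+w_p)^2-\sum_pw_p^2-|\cE| .
\end{equation}

\begin{lem}\label{lem:greedy}
Order $V$ arbitrarily. List the monomials by increasing degree, breaking ties
by the order on $V$. Discard each monomial whose image under $\ell$ lies in
the $F$-span of the images of its predecessors. What remains is a frame of
least degree, and it has the form $\cB_\sigma$.

Consequently optimal index functions exist, and an index function $\sigma$ is
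optimal if and only if $\cB_\sigma$ is a frame of least degree among all
frames.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:crt}, with $\KK=F$, the remaining monomials form a frame.
For every $k$, no frame has more members of degree at most $k$ than this one,
so it has least degree. A monomial is discarded exactly when it is the last
monomial occurring in some element of the kernel of $\ell$ on $F[x]^V$.
Multiplication by $x$ preserves this kernel and the order of the list. Hence
if $x^j1_p$ is discarded, so is $x^{j+1}1_p$, and the frame has the form
$\cB_\sigma$. The last assertion follows from \eqref{eq:deg}.
\end{proof}

The next theorem is where the freeness of $H$ is used.

\begin{thm}\label{th:split}
An index function $\sigma$ is optimal if and only if
$\bS^V=H\oplus P_\sigma$ as $R$-modules.
\end{thm}

\begin{proof}
Let $C=\bS^V/H$. The map $\ell$ embeds $C$ in $R^{\cE}$, so $C$ is a finitely
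generated graded $R$-module. By Lemma~\ref{lem:crt}, $F\otimes_RC=F^{\cE}$.

We claim that $C$ is free over $R$. For large $N$ the polynomial
$g=\prod_{\beta\in B}(x-\beta)^N$ satisfies $g\bS^V\subset H$. Hence the free
$\bS$-module $H$ has rank $|V|$, and there is an exact sequence
$$0\longrightarrow\bS^V\stackrel{A}{\longrightarrow}\bS^V\longrightarrow
C\longrightarrow0,$$
where $AA'=gI$ for some matrix $A'$ over $\bS$. This sequence is also a free
resolution of $C$ over $R$. Modulo the ideal generated by $\fg_\xi^*$, the
polynomial $g$ becomes a power of $x$. So $\det A$ remains non-zero, and $A$
induces an injective endomorphism of $\RR[x]^V$. This says that
$\Tor_1^R(C,\RR)=0$, and a finitely generated graded module with this
property is free.

The monomials generate $C$ over $R$. By the graded Nakayama lemma, some set of
monomials, $\cB_0$, is therefore a basis of $C$. Every such basis is a frame.
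If $\cB$ is any frame, the matrix expressing $\cB$ in terms of $\cB_0$ has as
its determinant a non-zero homogeneous element of $R$ of degree
$\deg\cB-\deg\cB_0$. Hence $\deg\cB\ge\deg\cB_0$, with equality if and only if
this determinant is a unit. So the sets of monomials which are bases of $C$
are exactly the frames of least degree. Now apply Lemma~\ref{lem:greedy}.
\end{proof}

\begin{thm}\label{th:basis}
For a regular index function, $\sigma$, the following are equivalent.
\begin{enumerate}
\item $\sigma$ is optimal.
\item $\sum_p(\sigma_p+w_p)^2=\sum_j(j/2)^2\,b_j(M)$.
\item The solutions, $\tau_p$, of \eqref{eq:char} all lie in $\bS^V$.
\item The $\tau_p$ form a basis of $H$ over $\bS$.
\end{enumerate}
When these hold, $\tau_p$ is homogeneous of degree $\sigma_p+w_p$.
\end{thm}

\begin{proof}
Suppose $\sigma$ is optimal. By Theorem~\ref{th:split}, $\tau_p$ is the
component of $x^{\sigma_p}1_p$ in $H$. This gives (3). Since $H$ and
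$P_\sigma$ are graded, it also gives the assertion about degrees.

Suppose (3) holds, and call $j-\sigma_q$ the height of $x^j1_q$. For $k\ge0$,
the element $x^k\tau_p$ of $H$ is $x^{k+\sigma_p}1_p$ plus an $R$-linear
combination of monomials of height less than $k$. By induction on the height,
the $x^k\tau_p$, together with $\cB_\sigma$, form a basis of $\bS^V$ over
$R$. Regularity gives $H\cap P_\sigma=0$. Hence the $x^k\tau_p$ form a basis
of $H$ over $R$, which is (4). Moreover $\bS^V=H\oplus P_\sigma$, which gives
(1). Clearly (4) implies (3).

Finally, a homogeneous basis of $H_G(M)$ has $b_j(M)$ members of degree
$j/2$. Applying this to an optimal index function, we see that the right side
of (2) is the minimum in Definition~\ref{dfn:opt}. So (1) and (2) are
equivalent.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The classes $\tau_p$ do not depend on the choice of $x$ or of the
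functionals $\ell_e$, since the conditions \eqref{eq:char} do not.

\item Let $M^G$ be finite and $\sigma$ optimal. Then exactly $b_{2k}(M)$
vertices have index $k$. In particular
\begin{equation}\label{eq:count}
|V|=\sum_kb_{2k}(M),\qquad|\cE|=\sum_kk\,b_{2k}(M).
\end{equation}

\item In the same situation, suppose $f\in H$ has degree $\sigma_p$ and
vanishes at all $q\ne p$ with $\sigma_q\le\sigma_p$. If $c$ is the
coefficient of $x^{\sigma_p}$ in $f(p)$, then $f-c\tau_p$ lies in
$H\cap P_\sigma=0$. Thus a canonical class at $p$, in the sense of \cite{GT},
is a multiple of $\tau_p$.
\end{enumerate}

\section{Combinatorial formulas with loops}\label{sec:4}

An \emph{orientation} of the hypergraph assigns to each edge, $e$, one of its
vertices, $t(e)$. We call the other vertices of $e$ its \emph{tails}. The
index function of the orientation is $\sigma_p=|t^{-1}(p)|$. The orientation
is \emph{admissible} if, for every $p$, the functionals $\ell_{e,p}$ with
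$t(e)=p$ restrict to a basis of the dual of $F[x]_{<\sigma_p}$, the space of
polynomials of degree less than $\sigma_p$ in $x$. It is \emph{regular}, or
\emph{optimal}, if it is admissible and its index function is regular, or
optimal.

\begin{lem}\label{lem:orient}
Every regular index function comes from an admissible orientation.
\end{lem}

\begin{proof}
The matrix of $\ell$ on $\cB_\sigma$ is square and non-singular. Group the
monomials by vertex, and take the corresponding Laplace expansion of its
determinant. The terms are indexed by the maps $t:\cE\to V$ with
$|t^{-1}(p)|=\sigma_p$. Up to sign they are
$$\prod_p\det\bigl(\ell_{e,p}(x^j)\bigr)_{t(e)=p,\ j<\sigma_p}.$$
Any non-zero term gives an admissible orientation.
\end{proof}

Fix an admissible orientation. At each vertex, $p$, we can then solve a local
interpolation problem. There are unique $L_e\in F[x]_{<\sigma_p}$, for
$t(e)=p$, and a unique monic $\nu_p\in F[x]$ of degree $\sigma_p$, such that
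$$\ell_{e',p}(L_e)=\delta_{ee'},\qquad\ell_{e',p}(\nu_p)=0
\qquad\text{whenever } t(e')=p .$$
Let $\kappa_e$ be the coefficient of $x^{\sigma_p-1}$ in $L_e$. If $t(e)=p$
and $p$ is a tail of $e'$, put $Q(e,e')=-\ell_{e',p}(L_e)$. For all other
pairs of edges put $Q(e,e')=0$. If $p$ is a tail of $e'$, put
$$Q(p,e')=-\ell_{e',p}(\nu_p),\qquad
Q^*(p,e')=\omega_{e',p}+\sum_{t(e)=p}\omega_{e,p}\,Q(e,e').$$
Finally let $\nu_p^*=\sum_{t(e)=p}\kappa_e\omega_{e,p}$ if $\sigma_p>0$, and
$\nu_p^*=1$ if $\sigma_p=0$. Each of these quantities involves only the edges
at one vertex.

A \emph{path}, $\gamma:p\to q$, is a sequence of distinct edges,
$e_1,\dots,e_m$, such that $p$ is a tail of $e_1$, $t(e_{k-1})$ is a tail of
$e_k$, and $t(e_m)=q$. Put $Q(\gamma)=\prod_{k=2}^mQ(e_{k-1},e_k)$ and
\begin{equation}\label{eq:Egen}
\begin{gathered}
E(\gamma)=Q(p,e_1)\,Q(\gamma)\,L_{e_m},\qquad
E^*(\gamma)=Q^*(p,e_1)\,Q(\gamma)\,\kappa_{e_m},\\
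\Lambda(\gamma)=Q(\gamma)\,Q(e_m,e_1)\quad\text{if }p=q.
\end{gathered}
\end{equation}
For the empty path at $p$ put $E=\nu_p$ and $E^*=\nu_p^*$. Define $D_\gamma$
and $D$ by \eqref{eq:D}. The form of $E(\gamma)$ is modelled on
\cite[(3.28)]{GZ}.

Let $Q$ denote the $\cE\times\cE$ matrix with entries $Q(e,e')$; its diagonal
is zero. Decomposing permutations into cycles, we see that $D=\det(I-Q)$, and
that $D_\gamma$ is the principal minor of $I-Q$ on the edges not in $\gamma$.
If $D\ne0$ we have Mason's formula \cite{Ma},
\begin{equation}\label{eq:mason}
(I-Q)^{-1}_{ee'}=\frac1D\sum_\gamma D_\gamma\,Q(\gamma),
\end{equation}
summed over all sequences of distinct edges $e=e_1,\dots,e_m=e'$. Indeed,
$D(I-Q)^{-1}_{ee'}$ is the derivative of $\det X$ with respect to $X_{e'e}$ at
$X=I-Q$. Group the permutations which send $e'$ to $e$ according to their
cycle $(e_1,\dots,e_m)$ through $e$. The sign of this cycle cancels the signs
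of the $m-1$ entries $-Q(e_{k-1},e_k)$, and the remaining factors sum to
$D_\gamma$.

\begin{thm}\label{th:main}
Let $M$ be an equivariantly formal finite $G$-CW complex. Its hypergraph has
optimal orientations, and an admissible orientation is regular if and only if
$D\ne0$. For a regular orientation the solutions of \eqref{eq:char} are
\begin{equation}\label{eq:taugen}
\tau_p(q)=\frac1D\sum_{\gamma:p\to q}D_\gamma\,E(\gamma),
\end{equation}
and they form a basis of $H_G(M)$ if and only if the orientation is optimal.
Moreover, the rational functions
\begin{equation}\label{eq:psi}
\psi_r(v)=\frac1D\sum_{\gamma:v\to r}D_\gamma\,E^*(\gamma)
\end{equation}
satisfy $\sum_v\tau_p(v)\psi_r(v)=\delta_{pr}$. If the orientation is optimal
and $1_{v'}1_{v''}=\sum_v\mu_{v'v''}^v1_v$ in $H^*(M^G)$, then
\begin{equation}\label{eq:prodgen}
c_{pq}^r=\sum_{v,v',v''}\mu^v_{v'v''}\,\tau_p(v')\,\tau_q(v'')\,\psi_r(v).
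\end{equation}
\end{thm}

\begin{proof}
Optimal orientations exist by Lemmas~\ref{lem:greedy} and~\ref{lem:orient}.
For an admissible orientation the elements $L_e1_{t(e)}$ form a basis of
$F\otimes_RP_\sigma$, and by the definitions
\begin{equation}\label{eq:matrix}
\ell_{e'}(L_e1_{t(e)})=(I-Q)_{ee'} .
\end{equation}
So $\sigma$ is regular if and only if $D\ne0$. Assume this from now on.

\emph{The Thom classes.} The second condition in \eqref{eq:char} says that
$$\tau_p=\nu_p1_p+\sum_eg_eL_e1_{t(e)},\qquad g_e\in F.$$
By \eqref{eq:matrix}, the first says that $\sum_eg_e(I-Q)_{ee'}$ equals
$Q(p,e')$ if $p$ is a tail of $e'$, and is zero otherwise. Solving for the
$g_e$ by \eqref{eq:mason} gives \eqref{eq:taugen}. The assertion about bases
is Theorem~\ref{th:basis}.

\emph{The dual functions.} If $\sigma_r=0$, the only path ending at $r$ is
empty, so $\psi_r(v)=\delta_{rv}$. Also $\tau_p(r)=\delta_{pr}$ by
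\eqref{eq:char}, and the duality relation follows. Suppose then that
$\sigma_r>0$. Let $u\in F^{\cE}$ be the solution of
\begin{equation}\label{eq:u}
u_e-\sum_{e'}Q(e,e')u_{e'}=\delta_{t(e),r}\,\kappa_e,\qquad e\in\cE.
\end{equation}
In the sum $\sum_eu_e\omega_{e,v}$, use \eqref{eq:u} to eliminate the $u_e$
with $t(e)=v$. The result is
$$\delta_{vr}\,\nu_v^*+\sum_{e'}Q^*(v,e')\,u_{e'},$$
where $e'$ runs over the edges of which $v$ is a tail. Expanding $u_{e'}$ by
\eqref{eq:mason}, we obtain the right side of \eqref{eq:psi}. Thus
$$\psi_r(v)=\sum_eu_e\,\omega_{e,v}.$$

Now expand in powers of $x^{-1}$, with coefficients in $F$. The only pole of
$\omega_{e,v}$ is at $\beta_e$, so \eqref{eq:ell} gives
\begin{equation}\label{eq:expand}
\omega_{e,v}=\sum_{j\ge0}\ell_{e,v}(x^j)\,x^{-j-1}.
\end{equation}
By \eqref{eq:matrix} and \eqref{eq:u}, the functional
$\sum_{e'}u_{e'}\ell_{e',v}$ takes the value $\delta_{vr}\kappa_e$ on $L_e$
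whenever $t(e)=v$. On $F[x]_{<\sigma_v}$ it is therefore $\delta_{vr}$ times
the coefficient of $x^{\sigma_v-1}$. Hence
$$\psi_r(v)=\delta_{rv}\,x^{-\sigma_v}+O(x^{-\sigma_v-1}).$$
Since $\tau_p(v)=\delta_{pv}\,x^{\sigma_v}+O(x^{\sigma_v-1})$, it follows that
$$\sum_v\tau_p(v)\psi_r(v)=\delta_{pr}+O(x^{-1}).$$
By \eqref{eq:expand}, for $j\geq0$ the coefficient of $x^{-j-1}$ on the left
is $\sum_eu_e\,\ell_e(x^j\tau_p)$. This is zero, because the kernel of $\ell$
is an $F[x]$-module. So the sum equals $\delta_{pr}$.

\emph{The products.} For an optimal orientation, the duality relation shows
that the coefficient of $\tau_r$ in any $f\in H$ is $\sum_vf(v)\psi_r(v)$.
Taking $f=\tau_p\tau_q$ gives \eqref{eq:prodgen}.
\end{proof}

If $M^G$ is finite, $\mu^v_{v'v''}$ is $1$ for $v=v'=v''$ and $0$ otherwise,
so \eqref{eq:prodgen} becomes \eqref{eq:prod}. This proves
Theorem~\ref{th:general}.

\begin{proof}[Proof of Theorem~\ref{th:gkm}]
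Use the functionals \eqref{eq:ellgkm}. The local problems are then Lagrange
interpolation problems at distinct nodes, so every orientation is admissible.
The polynomial $\nu_p$ is the one in Section~\ref{sec:1} and, for $t(e)=p$,
$$\kappa_e=\frac1{\rho_e(\nu_p/\ha_e)},\qquad
L_e=\frac{\kappa_e\nu_p}{\ha_e},\qquad
\iota_e=\kappa_e\,\rho_e(\nu_{i(e)}).$$
If $i(e')=p$, then $\rho_{e'}\ha_e=\ha_e-\ha_{e'}$, so
$$Q(p,e')=\rho_{e'}(\nu_p),\qquad
Q(e,e')=\frac{\kappa_e\,\rho_{e'}(\nu_p)}{\ha_e-\ha_{e'}} .$$
The definitions of $\nu_p^*$ and $Q^*(p,e')$ are the partial fraction
expansions, in $x$, of
$$\nu_p^*=\frac1{\nu_p},\qquad
Q^*(p,e')=-\frac{\rho_{e'}(\nu_p)}{\nu_p\,\ha_{e'}} .$$
Substituting these values in \eqref{eq:Egen} gives the weights $E$, $E^*$ and
$\Lambda$ of Section~\ref{sec:1}. In particular the two definitions of
regular and optimal orientations agree. The theorem now follows from
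Theorems~\ref{th:basis} and~\ref{th:main}.
\end{proof}

\noindent{\bf Remark:} Allow paths to repeat edges, and form the series
$\sum_\gamma s^{m}E(\gamma)$, where $m$ is the length of $\gamma$. Since
$\sum_{m\geq1}s^mQ^{m-1}=s(I-sQ)^{-1}$, this series is a rational function of
$s$, and its value at $s=1$ is $\tau_p(q)$. So \eqref{eq:tau} is a closed form
for the sum of \cite{GZ} when that sum has infinitely many terms.

\smallskip

We finish this section by evaluating the new denominator, $D$, for a GKM
manifold. It turns out to contain only factors of the form $\ha_e-\ha_{e'}$.
Let $\fh\subset\fg^*$ be a plane spanned by two of the $\ha_e$'s. Let $y_\fh$
span the line $\fh\cap\fg_\xi^*$, and let $M_\fh$ be the fixed set of the
subtorus whose Lie algebra is the annihilator of $\fh$. Put
$$m_\fh=\sum_k\binom k2b_{2k}(M_\fh).$$
Let $s_\fh$ be the number of unordered pairs of edges with the same terminal
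vertex whose weights span $\fh$.

\begin{thm}\label{th:D}
For an optimal orientation of an equivariantly formal GKM manifold,
$$D=c\prod_\fh y_\fh^{\,m_\fh-s_\fh}\qquad\text{and}\qquad
\sum_p\binom{\sigma_p}2=\sum_\fh m_\fh ,$$
where $c$ is a non-zero real number.
\end{thm}

\begin{proof}
Let $Z\in R$ be the determinant of $\ell$ on $\cB_\sigma$. It is homogeneous
of degree $\sum_p\binom{\sigma_p}2$. By \eqref{eq:matrix} it is, up to sign,
$D$ times the product of the Vandermonde determinants at the vertices. Hence
it is a constant multiple of $D\prod y_\fh^{s_\fh}$, and it suffices to show
that $Z$ is a constant multiple of $\prod y_\fh^{m_\fh}$.

By Theorem~\ref{th:split}, $\ell(P_\sigma)=\ell(\bS^V)$. So by
Lemma~\ref{lem:crt}, $Z$ does not vanish at any complex point at which the
elements of $B$ take distinct values. By the Nullstellensatz, every
irreducible factor of $Z$ is proportional to a difference of two elements of
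$B$.

Let $y$ be such a difference. The multiplicity of $y$ in $Z$ is the length of
the cokernel of $\ell$ over the discrete valuation ring $R_{(y)}$. Partition
the edges according to the class of $\beta_e$ modulo $y$. For edges in
different classes $\beta_e-\beta_{e'}$ is a unit of $R_{(y)}$. So, by the
Chinese remainder theorem in $R_{(y)}[x]$, the cokernel is the direct sum of
the cokernels for the separate classes. A class on which $\beta_e$ is constant
contributes nothing. The other classes are the edge sets of the manifolds
$M_\fh$ with $y\in\fh$.

Each $M_\fh$ is a GKM $G$-manifold with fixed set $M^G$. It is equivariantly
formal, since formality passes to the fixed sets of subtori. Choose an optimal
orientation for $M_\fh$ and let $Z_\fh$ be its determinant. By what we have
already shown, $Z_\fh$ is a constant multiple of a power of $y$, and its
degree is $m_\fh$. So this class contributes length $m_\fh$.
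\end{proof}

\section{Examples}\label{sec:5}

\subsection{An orientation with one loop}

Let the three-torus act in the standard way on $S^4\times S^2$, a manifold
with no symplectic form. Let $a$ and $b$ be the normalized weights, $\ha$, of
the first factor and $h$ that of the second. The graph has four vertices and
six edges, which we orient as follows:
$$p_0\stackrel{a}{\to}p_3,\quad p_0\stackrel{b}{\to}p_3,\quad
p_0\stackrel{h}{\to}p_2,\quad p_1\stackrel{h}{\to}p_3,\quad
e:p_1\stackrel{a}{\to}p_2,\quad e':p_2\stackrel{b}{\to}p_1 .$$
Then $p_k$ has index $k$, and the $\nu_{p_k}$ are $1$, $b$, $ah$ and $abh$. The
only loop is $(e,e')$, and
$$\iota_e=\frac{b-a}{h-a},\qquad\iota_{e'}=(a-b)(h-b),\qquad
D=1-\frac{h-b}{h-a}=\frac{b-a}{h-a}.$$
The even Betti numbers are all $1$, so the orientation is optimal. Formula
\eqref{eq:tau} gives $\tau_{p_1}(p_0)=0$ and
$$\tau_{p_1}(p_1)=b+(h-b)=h,\qquad\tau_{p_1}(p_2)=h,\qquad
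\tau_{p_1}(p_3)=\frac{ab}{a-h}-\frac{ab}{a-h}=0 .$$
Thus $\tau_{p_1}$ is a multiple of the class dual to $S^4\times\{pt\}$.
Similarly,
$$\psi_{p_1}(p_1)=\frac{a+b-h}{ab},\qquad
\psi_{p_1}(p_2)=\frac{(h-a)(h-b)}{abh}.$$
These add up to $1/h$, so $c_{p_1p_1}^{p_1}=h$, as expected.

\subsection{The six-sphere}

On an almost complex GKM manifold the weights have signs, and one can orient
the edges by the rule $\alpha_e(\xi)>0$ of \cite{GZ}. This orientation need
not be regular. For $S^6=G_2/SU(3)$ the graph has two vertices and three
edges, and the weights at each vertex add up to zero. The rule gives indices
$1$ and $2$, so the constant class $1$ lies in $H\cap P_\sigma$. The optimal
orientations are the two with indices $0$ and $3$.

\subsection{When loops can be avoided}

Call a homogeneous basis, $\{f_p\}$, of $H$ \emph{triangular} if, for some
ordering of the fixed points, $f_p(q)=0$ whenever $q<p$. Every basis produced
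by Morse theory has this property.

\begin{prop}\label{prop:tri}
An equivariantly formal GKM manifold has an optimal orientation without loops
if and only if $H$ has a triangular basis.
\end{prop}

\begin{proof}
If there are no loops, order the vertices so that all edges ascend. The basis
\eqref{eq:tau} is then triangular. Conversely, given a triangular basis,
orient the edges by the ordering. There are no loops, so this orientation is
regular. Each $f_p(p)$ is non-zero, and it is divisible by $\nu_p$ because of
the edge congruences. So $\deg f_p\ge\sigma_p$. By \eqref{eq:count},
$\sum\deg f_p=|\cE|=\sum\sigma_p$. Hence $\deg f_p=\sigma_p$ for all $p$, and
condition (2) of Theorem~\ref{th:gkm} holds.
\end{proof}

Free modules of generalized splines with no triangular basis are known
\cite{RC}. The manifolds below show that this also happens for GKM manifolds.

\begin{proof}[Proof of Theorem~\ref{th:loops}]
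Let $\dim M=2d$ with $1\le d\le3$. Goertsches, Konstantis and Zoller proved
that the graph of a closed, connected, orientable, equivariantly formal GKM
manifold remains connected when any one vertex is removed
\cite[Theorems 1.1 and 1.4]{GKZ}. A graph with this property has an acyclic
orientation with exactly one source and one sink \cite{LEC}. Let $n_k$ be the
number of vertices of index $k$. Then $n_0=1=b_0$ and $n_d=1=b_{2d}$. By
\eqref{eq:count}, $\sum n_k=\sum b_{2k}$ and $\sum kn_k=\sum kb_{2k}$. Since
$d\le3$, these equations force $n_k=b_{2k}$ for all $k$, so the orientation is
optimal.

Now let $d\ge4$. Let $W$ be a compact, smooth, acyclic four-manifold whose
boundary is not simply connected. For instance, remove an open ball from the
Poincar\'e sphere, multiply by an interval and round the corners. Take the
barycentric subdivision of a smooth triangulation of $\partial W$. Its dual
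cells make $W$ a manifold with corners, as in \cite{D}. Each facet corresponds
to a simplex of the original triangulation; color it by one plus the dimension
of that simplex. Let $P=W\times[0,1]^{d-4}$, and give the two facets coming
from the $j$-th interval the color $4+j$. Facets of the same color are
disjoint. Choose a defining function, $f_i\ge0$, for the union of the facets
of color $i$, and put
$$M=\{(u,z)\in P\times\CC^d\,;\ |z_i|^2=f_i(u),\ i=1,\dots,d\}.$$
This is a closed, connected, orientable manifold of dimension $2d$, with a
locally standard action of the $d$-torus and with orbit space $P$. All faces
of $P$, including $P$ itself, are acyclic. By a theorem of Masuda and Panov
\cite[Theorem 2]{MP}, a locally standard torus manifold with this property has
no odd cohomology. So $M$ is an equivariantly formal GKM manifold, and its
graph is the one-skeleton of $P$.

Suppose there is an optimal orientation without loops. The components of the
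manifolds $M_\fh$ are the closed orientable four-manifolds lying over the
two-dimensional faces of $P$. So by Theorem~\ref{th:D},
$\sum_p\binom{\sigma_p}2$ is the number of these faces. On the other hand, two
edges at a vertex lie in exactly one such face. Hence
$\sum_p\binom{\sigma_p}2$ counts the pairs consisting of a two-dimensional
face and a sink of its boundary polygon. Since there are no loops, every
polygon has at least one sink. Therefore every polygon has exactly one.

Let $X$ be the two-skeleton of $\partial W\times\{0\}$. Order its vertices so
that all edges ascend, and build $X$ by adding each cell together with its
last vertex. The last vertex of a polygon is its unique sink. So if $k$ edges
of $X$ end at $p$, then with $p$ we add these $k$ edges and one two-cell for
each pair of them. If $k=0$ this creates a new component, which is a point. If
$k\ge1$, first add $p$ and one of the edges. Then add each of the other edges,
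together with the two-cell which it spans with the first. These steps do not
change the homotopy type, and the remaining two-cells only add relations to
the fundamental group. Hence at every stage all components are simply
connected. But $\pi_1(X)=\pi_1(\partial W)\ne1$, a contradiction.
\end{proof}

By Proposition~\ref{prop:tri}, these manifolds have no triangular basis at
all, while Theorem~\ref{th:gkm} still gives a basis and its multiplication
table.

\subsection{Closures of unstable manifolds}

We now prove Theorem~\ref{th:closures}. Let the two-torus act on
$\PP^1\times\PP^1$ by scaling the affine coordinates $s$ and $u$, with tangent
weights $a$ and $b$ at the origin, $o$. Let
$L=T^*\PP^1\boxtimes T\PP^1$, and complete $L$ to a $\PP^1$-bundle by a
section at infinity, $\Sigma$. Over the set $s\ne0,\infty$ there is an
invariant section of $L$,
$$\eta=\frac{ds}s\otimes u\frac{\partial}{\partial u}.$$
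For $c\in\CC$, let $X_c$ be obtained by gluing the restrictions of the
$\PP^1$-bundle to $s\ne\infty$ and to $s\ne0$ by the fiberwise translation by
$c\eta$. This is the projectivization of an equivariant algebraic vector
bundle of rank two. So it is a smooth projective threefold, and it is
Hamiltonian for any invariant K\"ahler form.

Over each fixed point, $v$, of the base there are two fixed points,
$v_0\notin\Sigma$ and $v_\infty\in\Sigma$. Their weights have the form
$\pm a$, $\pm b$, $\pm a\pm b$, and do not depend on $c$. They are pairwise
independent, so $X_c$ is a GKM manifold. Four of its edges are fibers, and
four lie in $\Sigma$. The other four cover the edges of the base. They must
join the points $v_0$ to one another, since all the edges at the points
$v_\infty$ are accounted for. Thus the weighted graph does not depend on $c$.
Note also that each vertex is determined by its weights.

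Choose $\xi$ with $0<b(\xi)<a(\xi)$, and let $p=o_0$. For an invariant
K\"ahler metric the gradient flow is part of the action of the complexified
torus. The unstable manifold of $p$ therefore lies in $L|_{\CC^2}$, which is a
linear representation with weights $a$, $b$ and $b-a$. Since $(b-a)(\xi)<0$,
it is the zero section over $\CC^2$. Let $Y_c$ be its closure. In the first
chart $Y_c$ is the zero section, and in the second it is the closure of the
graph of $c\eta$.

The surface $Y_0$ is smooth and does not meet $\Sigma$. To describe $Y_1$, put
$s'=1/s$, let $w$ be the fiber coordinate with respect to
$ds'\otimes\partial/\partial u$, and put $w'=1/w$. Then $Y_1$ has the local
equations
$$s'w+u=0\qquad\text{and}\qquad s'+uw'=0,$$
and similar equations near $u=\infty$. So it is smooth. It contains the fixed
point $q\in\Sigma$ at which $s'=u=w'=0$, and its normal weight there is $-a$.
The class dual to $Y_c$ thus has the value $0$ at $q$ when $c=0$, and the
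value $-a$ when $c=1$. \qed

\end{document}
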